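\documentclass{amsart}
\usepackage{amssymb,enumerate,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Co}{\operatorname{Cont}}
\newcommand{\AC}{\operatorname{AlmCont}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\rel}{\text{ rel }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{quest}{Question}

\title{A Direct Proof of Taylor's Theorem on Relative H-Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

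\begin{document}

\begin{abstract}
Taylor proved that an \(h\)-principle relative to sufficiently many disjoint germs forces the map \(F(M)\to F^f(M)\) from holonomic to formal solutions to have a section up to homotopy. We give a short proof without semi-simplicial resolutions. It consists of one explicit deformation over a colored triangulation, followed by an induction over skeleta. We also recover the applications to overtwisted contact structures and to contactomorphism groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:one}

On an open manifold, Gromov's \(h\)-principle \cite{Gromov} identifies the weak homotopy type of the space \(\Co(M)\) of contact structures with that of the space \(\AC(M)\) of almost contact structures. Bennequin \cite{Bennequin} showed that this fails for the \(3\)-sphere. On closed manifolds the \(h\)-principle returns once an overtwisted disk is held fixed, by work of Eliashberg \cite{Eliashberg} in dimension three and of Borman, Eliashberg and Murphy \cite{BEM} in all dimensions. For certain overtwisted \(3\)-manifolds the disk can be released \cite{Fernandez}, but in general it cannot \cite{Vogel}. This led Taylor \cite{Taylor} to the following problem.

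\begin{quest}
If an \(h\)-principle holds whenever suitable germs are prescribed, how much of it survives when nothing is prescribed?
\end{quest}

We work in his setting. The space of formal solutions \(F^f(M)\) is the space of continuous sections of a fiber bundle with path connected fiber over a manifold \(M\) without boundary, and \(j\colon F(M)\to F^f(M)\) is the inclusion of the space of holonomic solutions. The notation ``rel \((\Delta,\gamma)\)'' restricts to solutions with germ \(\gamma\) along \(\Delta\subset M\). His answer is the following.

\begin{thma}[Taylor]
Let \(\cW\) be a sufficiently separated collection (Definition \ref{def:separated}). Suppose that
\[F(M\rel(\Delta_1,\gamma_1),\dots,(\Delta_k,\gamma_k))\to F^f(M\rel(\Delta_1,\gamma_1),\dots,(\Delta_k,\gamma_k))\]
is a weak equivalence whenever \(k\geq1\) and the \((\Delta_i,\gamma_i)\) are members of \(\cW\) with the \(\Delta_i\) pairwise disjoint. Then there is a commutative diagram of spaces
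\[\begin{tikzcd}
X \arrow[r] \arrow[rd,"\simeq"'] & F(M) \arrow[d,"j"]\\
& F^f(M)
\end{tikzcd}\]
whose diagonal is a weak equivalence.
\end{thma}

The proof in \cite{Taylor}, the only earlier one known to us, builds two semi-simplicial spaces indexed by all disjoint tuples in \(\cW\). Its main step shows that the realization of the formal one is weakly equivalent to \(F^f(M)\). This takes a comparison between fixing germs and fixing values, a point-set description of the realization, and a computation of relative homotopy groups. The conclusion then comes from the theorem that realization preserves levelwise weak equivalences.

We use none of these steps. We take \(X\) to be any simplicial complex weakly equivalent to \(F^f(M)\), and lift it directly. The method is already visible for a path of formal solutions. Deform the path so that it has the germ \(\gamma_0\) on its left half and the germ \(\gamma_1\) on its right half. Make the midpoint holonomic relative to both germs, and then make each half holonomic relative to its own germ. In general, barycentric coordinates decide which germs to use where, and the same two steps work in all dimensions at once. Besides the existence of \(X\), the only tools are the Tietze extension theorem and the lifting property of a weak equivalence over one simplex. The cofibration condition in Taylor's definition of \(\cW\) turns out to be unnecessary.

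The ingredients have precedents. Straightening a contractible family of sections on a new disk is the local move in \cite[Theorem 2.6 and Lemma 4.8]{Taylor}. Different overtwisted disks serve different parameter values in the overtwisted bases of \cite[Theorem 1.6]{BEM}. Coloring barycenters by dimension is the classical way to bound Lusternik--Schnirelmann category by dimension (see \cite{CLOT}), and our induction is the usual argument with carriers. What is new is the observation that together they make the resolution unnecessary.

We also give a short derivation of Taylor's second theorem, which we find to be independent of the first. Write \(\cC_0(M,\xi)\) for the identity component of the contactomorphism group, and \(\phi^\bQ(\bD^{2n})\) for the rational concordance stable range of \(\bD^{2n}\), as in \cite{Ebert}.

\begin{thmb}[Taylor]
Let \(\xi\) be a cooriented overtwisted contact structure on a closed \((2n+1)\)-manifold \(M\). If \(1\leq k\leq\phi^\bQ(\bD^{2n})-1\) and \(\pi_k\Diff_\partial(\bD^{2n+1})\otimes\bQ\neq0\), then \(\pi_k\cC_0(M,\xi)\) has an element of infinite order.
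\end{thmb}

Taylor uses his resolution for a further purpose, a comparison with the overtwisted group in degrees at most \(2n\) \cite[Theorem 4.4]{Taylor}. We do not revisit that comparison.

\subsection*{Overview of the paper}
\hyperref[sec:two]{Section Two} deforms an arbitrary family of sections so that each member carries at least one prescribed germ. \hyperref[sec:three]{Section Three} makes the deformed family holonomic, which completes the proof of Theorem A. The remaining sections are applications: \hyperref[sec:four]{Section Four} treats overtwisted contact structures, and \hyperref[sec:five]{Section Five} proves Theorem B.

\section{Colored Deformations in Section Spaces}
\label{sec:two}

Let \(M\) be a \(d\)-manifold without boundary and \(E\to M\) a fiber bundle with path connected fiber \(Z\). Give the space \(\Gamma(E)\) of continuous sections the compact-open topology, or its compactly generated refinement. Simplicial complexes may be infinite and carry the weak topology, so continuity of maps and homotopies is checked on each simplex. We write \(I=[0,1]\).

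\begin{definition}[{\cite[Definition 2.2]{Taylor}}]\label{def:separated}
Let \(\cW\) be a nonempty collection of pairs \((\Delta,\gamma)\), where \(\Delta\subset M\) is compact and contractible and \(\gamma\) is a germ along \(\Delta\) of a section of \(E\). It is \emph{sufficiently separated} if:
\begin{enumerate}[(1)]
\item each \(\Delta\) lies in the interior of a closed \(d\)-ball in \(M\), and its inclusion into that ball is a closed cofibration;
\item for any finitely many members of \(\cW\), some closed \(d\)-ball in \(M\) misses all of them and contains another member in its interior.
\end{enumerate}
\end{definition}

Applying (2) repeatedly, choose members \((\Delta_i,\gamma_i)\) and closed balls \(D_i\), for \(i=0,1,2,\dots\), with
\begin{equation}\label{eq:sequence}
\Delta_i\subset\inte D_i,\qquad D_l\cap\Delta_i=\emptyset\quad\text{for } l>i.
\end{equation}
In particular the \(\Delta_i\) are pairwise disjoint. This sequence is all that we use of \(\cW\). Trivialize \(E\) over each \(D_i\). When working in \(D_i\), we regard sections as maps to \(Z\).

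\begin{lemma}\label{lem:germ}
Each \(\Delta_i\) has a compact neighborhood \(V_i\subset\inte D_i\) on which \(\gamma_i\) is defined and null-homotopic.
\end{lemma}

\begin{proof}
Identify \(\inte D_i\) with \(\bR^d\), and represent \(\gamma_i\) on an open set \(U\subset\bR^d\) containing \(\Delta_i\). By the Tietze theorem, a contraction of \(\Delta_i\) extends to a homotopy \(c\colon\bR^d\times I\to\bR^d\) from the identity to a constant map. The open set \(c^{-1}(U)\) contains \(\Delta_i\times I\), so it contains \(V_i\times I\) for some compact neighborhood \(V_i\) of \(\Delta_i\). Then \(\gamma_i\circ c\) is a null-homotopy of \(\gamma_i|_{V_i}\).
\end{proof}

A \emph{coloring} of a simplicial complex \(K\) assigns a nonnegative integer to each vertex, so that the vertices of any simplex have distinct colors. Let \(t_i\colon K\to I\) be affine on simplices, equal to \(1\) at the vertices of color \(i\) and to \(0\) at the others. Put
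\[\lambda_i=\frac{t_i}{\max_l t_l}\colon K\to I.\]
This function is continuous and vanishes on simplices with no vertex of color \(i\). It equals \(1\) exactly where \(t_i\) is a largest barycentric coordinate.

\begin{theorem}\label{thm:deform}
Let \(K\) be a colored simplicial complex. Every map \(f\colon K\to\Gamma(E)\) is homotopic to a map \(f'\) with the following property. For each simplex \(\sigma\) and each \(i\), there is a neighborhood of \(\Delta_i\) on which \(f'(x)=\gamma_i\) for all \(x\in\sigma\) with \(\lambda_i(x)=1\).
\end{theorem}

\begin{proof}
We treat the colors in order. Starting from \(f_0=f\), we construct homotopies \(H_i\) from \(f_i\) to \(f_{i+1}\).

Let \(v\) be a vertex of color \(i\), with closed star \(\St(v)\). Consider the two maps
\[\St(v)\times V_i\to Z,\qquad (x,m)\mapsto f_i(x)(m)\quad\text{and}\quad(x,m)\mapsto\gamma_i(m).\]
The first is null-homotopic because it extends to the contractible space \(\St(v)\times D_i\), and the second is null-homotopic by Lemma \ref{lem:germ}. As \(Z\) is path connected, there is a homotopy \(h_v\) from the first to the second.

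Choose a continuous \(\rho_i\colon M\to I\) which is supported in \(\inte V_i\) and equals \(1\) near \(\Delta_i\). If \(x\) lies in a simplex with a vertex \(v\) of color \(i\), and \(m\in V_i\), put
\[H_i(x,s)(m)=h_v\bigl(x,\,m,\,s\,\lambda_i(x)\rho_i(m)\bigr).\]
In all other cases put \(H_i(x,s)(m)=f_i(x)(m)\). The vertex \(v\) is determined by \(x\) when \(\lambda_i(x)>0\), and the displayed formula gives \(f_i(x)(m)\) when \(\lambda_i(x)\rho_i(m)=0\). So \(H_i\) is well defined and continuous over each simplex. Let \(f_{i+1}=H_i(-,1)\).

Now run \(H_i\) during the time interval \([1-2^{-i},1-2^{-i-1}]\). On a simplex \(\sigma\), only the finitely many \(H_i\) for which \(i\) is a color of \(\sigma\) move anything. We therefore obtain a homotopy from \(f\) to a map \(f'\).

If \(x\in\sigma\) and \(\lambda_i(x)=1\), then \(f_{i+1}(x)=\gamma_i\) on \(\rho_i^{-1}(1)\). Afterwards this section changes only in the balls \(D_l\) for which \(l>i\) is a color of \(\sigma\). Removing these finitely many balls from \(\rho_i^{-1}(1)\) leaves a neighborhood of \(\Delta_i\), by \eqref{eq:sequence}, and it does not depend on \(x\).
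\end{proof}

\section{From Relative H-Principles to a Section}
\label{sec:three}

Let \(F^f(M)=\Gamma(E)\). For a finite nonempty set \(S\) of nonnegative integers, let \(F_S\) and \(F^f_S\) be the spaces of holonomic and formal solutions with germ \(\gamma_i\) along \(\Delta_i\) for all \(i\in S\). As in \cite{Taylor}, they are topologized as colimits over neighborhoods of the \(\Delta_i\). We need only two properties of this topology, and the subspace topology has them too. First, the maps which forget germs are continuous. Second, a continuous family of sections which all agree with \(\gamma_i\) on a fixed neighborhood of \(\Delta_i\), for each \(i\in S\), is continuous as a map to \(F^f_S\).

We recall the homotopy extension and lifting property of weak equivalences, in the case of a single simplex.

\begin{lemma}[{\cite[Chapter 10, Section 3]{May}}]\label{lem:help}
Let \(j\colon A\to B\) be a weak equivalence and \(\tau\) a simplex. Given maps \(f\colon\tau\to B\) and \(g\colon\partial\tau\to A\) and a homotopy \(G\) from \(f|_{\partial\tau}\) to \(jg\), one can extend \(g\) over \(\tau\) and extend \(G\) to a homotopy from \(f\) to \(jg\).
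\end{lemma}

\begin{theorem}\label{thm:lift}
Suppose that \(F_S\to F^f_S\) is a weak equivalence for every finite nonempty \(S\). Then for every map \(f\colon K\to F^f(M)\) from a simplicial complex, there is a map \(g\colon K\to F(M)\) with \(jg\simeq f\).
\end{theorem}

\begin{proof}
Replace \(K\) by its barycentric subdivision, and give the barycenter of each \(i\)-simplex the color \(i\). This is a coloring, so Theorem \ref{thm:deform} provides \(f'\simeq f\).

Let \(K'\) be the barycentric subdivision of the colored complex \(K\). For a simplex \(\tau\) of \(K'\), put
\[S(\tau)=\{\,i : \lambda_i=1\text{ on all of }\tau\,\}.\]
The vertices of \(\tau\) are the barycenters of a chain \(\sigma_0\subset\dots\subset\sigma_p\) of simplices of \(K\). The set \(S(\tau)\) is finite, since it consists of colors of \(\sigma_p\). It is also nonempty. Indeed, if \(i\) is a color of \(\sigma_0\), the inequalities \(t_i\geq t_l\) hold at each of these barycenters, and hence on their convex hull \(\tau\). By Theorem \ref{thm:deform}, \(f'\) restricts to a continuous map \(\tau\to F^f_{S(\tau)}\).

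By induction on \(\dim\tau\), we construct maps \(g\colon\tau\to F_{S(\tau)}\) and homotopies \(G\colon\tau\times I\to F^f_{S(\tau)}\) from \(f'|_\tau\) to \(jg\), compatibly with faces. A face \(\tau'\) of \(\tau\) has \(S(\tau')\supset S(\tau)\). Hence the maps already constructed on the proper faces of \(\tau\) assemble to
\[g\colon\partial\tau\to F_{S(\tau)},\qquad G\colon\partial\tau\times I\to F^f_{S(\tau)}.\]
Lemma \ref{lem:help}, applied to the weak equivalence \(F_{S(\tau)}\to F^f_{S(\tau)}\), extends both over \(\tau\). This includes the case of a vertex, where \(\partial\tau\) is empty.

Forgetting the germs, we obtain \(g\colon K\to F(M)\) with \(jg\simeq f'\simeq f\).
\end{proof}

\begin{proof}[Proof of Theorem A]
There is a weak equivalence \(f\colon X\to F^f(M)\) from a simplicial complex \cite[Proposition 4.13 and Theorem 2C.5]{Hatcher}. The \(\Delta_i\) of \eqref{eq:sequence} are pairwise disjoint members of \(\cW\), so Theorem \ref{thm:lift} applies and gives \(g\colon X\to F(M)\) with \(jg\simeq f\). Then \(jg\) is a weak equivalence, and we take it as the diagonal of the diagram.
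\end{proof}

\begin{remark}
If \(\dim K\leq r\), only the colors \(0,\dots,r\) occur. Lifting an \(r\)-dimensional family therefore needs only \(r+1\) germs, and the \(h\)-principle only for the nonempty subsets of these.
\end{remark}

\section{Overtwisted Contact Structures}
\label{sec:four}

Let \(M\) be a closed, connected, oriented manifold of dimension \(2n+1\geq3\). All contact structures are cooriented and induce the given orientation. An almost contact structure is a cooriented hyperplane field with a conformal symplectic structure, again inducing the orientation. These are the sections of a bundle whose fiber is a homogeneous space of \(GL^+_{2n+1}(\bR)\), and so is path connected. We allow continuous sections; by smooth approximation, this does not affect weak homotopy types.

An \emph{overtwisted disk} \((\Delta,\gamma)\) is a piecewise smooth \(2n\)-disk in \(M\) carrying the model contact germ of \cite[Definition 3.6]{BEM}. The contact structures that contain one form the space \(\Co^{OT}(M)\).

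\begin{theorem}[{\cite[Theorem 1.2]{BEM}}]\label{thm:bem}
Let \(A\subset M\) be closed with connected complement, let \(\xi_0\) be an almost contact structure that is contact near \(A\), and let \((\Delta,\gamma)\) be an overtwisted disk in \(M\setminus A\). Among structures that equal \(\xi_0\) near \(A\) and have germ \(\gamma\) along \(\Delta\), the inclusion of the contact structures into the almost contact structures is a weak equivalence.
\end{theorem}

\begin{corollary}[{\cite[Theorem 4.1]{Taylor}}]
The inclusion \(\Co^{OT}(M)\to\AC(M)\) has a section up to homotopy, in the sense of Theorem A.
\end{corollary}

\begin{proof}
Choose pairwise disjoint closed balls \(D_0,D_1,\dots\) in \(M\), and an overtwisted disk \((\Delta_i,\gamma_i)\) in the interior of each. Then \eqref{eq:sequence} holds. Given a finite nonempty \(S\), single out one of the disks indexed by \(S\), and let \(A\) be the union of the others. By Alexander duality \(M\setminus A\) is connected. Theorem \ref{thm:bem} thus verifies the hypothesis of Theorem \ref{thm:lift} for \(F(M)=\Co^{OT}(M)\). Apply the latter to a weak equivalence from a simplicial complex to \(\AC(M)\).
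\end{proof}

\section{Elements of Infinite Order in the Homotopy Groups of the Contactomorphism Group}
\label{sec:five}

We follow the plan of \cite[Section 5]{Taylor}, with two shortcuts. A single fixed overtwisted disk replaces the resolution, and a parity count replaces the rational vanishing theorem for the derivative map. We use the following known facts, the first two for \(1\leq k\leq\phi^\bQ(\bD^{2n})-1\).
\begin{enumerate}[(a)]
\item The group \(\pi_k\Diff_\partial(\bD^{2n+1})\otimes\bQ\) vanishes unless \(k\equiv3\pmod 4\). This is due to Farrell and Hsiang \cite{FH}; for the range see \cite[(1.1)]{Ebert}.
\item For any smooth ball in a closed \((2n+1)\)-manifold \(M\), extension by the identity \(\Diff_\partial(\bD^{2n+1})\to\Diff_0(M)\) is injective on \(\pi_k(-)\otimes\bQ\) \cite[Theorem 1.4]{Ebert}.
\item For a closed contact manifold \((M,\xi)\), the map \(\Diff_0(M)\to\Co(M)\), \(\varphi\mapsto\varphi^*\xi\), is a fibration. Its fiber over \(\xi\) is the group of contactomorphisms in \(\Diff_0(M)\) \cite[Lemma 1.1]{GM}.
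\item The group \(\pi_qSO(2n+1)\) is finite for even \(q>0\) \cite{Serre}.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
The group \(\cC_0(M,\xi)\) is a product over the components of \(M\), so we may assume \(M\) is connected. Fix an overtwisted disk \(\Delta\) of \(\xi\) and a smooth closed ball \(D\subset M\setminus\Delta\), identified with \(\bD^{2n+1}\) preserving orientation. Pulling back \(\xi\) gives maps
\begin{equation}\label{eq:orbit}
\Diff_\partial(D)\to\Co(M\rel\Delta)\to\AC(M\rel\Delta).
\end{equation}

Let \(P\) be the space of pairs of continuous maps \(\psi\colon D\to D\) and \(L\colon D\to GL^+_{2n+1}(\bR)\) with \(\psi(m)=m\) and \(L(m)=1\) for \(m\in\partial D\). Such a pair defines an almost contact structure, equal to \(L(m)^*\xi_{\psi(m)}\) at \(m\in D\) and to \(\xi\) elsewhere. The composite \eqref{eq:orbit} therefore factors through \(P\), by \(\varphi\mapsto(\varphi,d\varphi)\).

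Since \(D\) is convex, \(\pi_kP\cong\pi_{k+2n+1}SO(2n+1)\). By (a) the integer \(k\) is odd, so this group is finite by (d). The second map in \eqref{eq:orbit} is a weak equivalence by Theorem \ref{thm:bem}. Hence the first has finite image on \(\pi_k\).

Take \(a\in\pi_k\Diff_\partial(D)\) of infinite order. After replacing it by a nonzero multiple, we may assume that it maps to zero in \(\pi_k\Co(M)\). Its image in \(\pi_k\Diff_0(M)\) has infinite order by (b), and comes from \(\pi_k\cC_0(M,\xi)\) by the exact sequence of (c). Any preimage has infinite order.
\end{proof}

\end{document}
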